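\documentclass[a4paper, reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Ker}{\mathsf{Ker\,}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Semi-abelian varieties are corners of groups with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pointed variety is \emph{Mal'tsev} if and only if it is a \emph{corner of a variety of groups with operators}, cut out by an idempotent word. Every semi-abelian variety is thus an exact quotient of one in which the ``Smith is Huq'' condition holds. Its Smith commutators are restrictions of commutators of normal subgroups, and its internal crossed modules come from crossed modules of groups.
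\end{abstract}

\maketitle

\section*{Introduction}
This article establishes the equivalence of two conditions on a pointed variety of algebras $\V$:
\begin{enumerate}
\item[(M)] $\V$ is a Mal'tsev variety;
\item[(G)] $\V$ is a corner of a variety of groups with operators.
\end{enumerate}
Operators are meant in the classical sense: they are group endomorphisms. Condition~(G) asks for a variety $\W$ of such groups and an idempotent word $e$ such that the algebras of $\V$ are the sets $e(G)$ for $G$ in $\W$, and the term operations of $\V$ are precisely those which words induce on these sets. Then $G\mapsto e(G)$ is an exact functor $\W\to\V$ with a fully faithful left adjoint. The theorem applies to every semi-abelian variety~\cite{JMT}, for instance to Lie algebras, loops and Heyting semilattices. One word serves in all cases: for suitable operators $\lambda$, $\tau$ and $\sigma$,
\[
e(x)=\lambda(x)\cdot\tau\lambda(x)^{-1}\cdot\sigma\tau\lambda(x)\cdot\sigma\lambda(x)^{-1}.
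\]

The motivation lies in commutator theory. Two normal subobjects in a semi-abelian category may commute in the sense of Huq~\cite{Huq}, or their equivalence relations may commute in the stronger sense of Smith~\cite{Smith,Pedicchio}. The \emph{Smith is Huq} condition (SH), which goes back to~\cite{BG}, says that there is no difference. Martins-Ferreira and Van der Linden~\cite{MFVdL} proved that it holds exactly when all star-multiplicative graphs are groupoids, so that Janelidze's internal crossed modules~\cite{Janelidze} behave like those of groups. It has since become a common hypothesis; see for example~\cite{RVdL,GGV}. It fails for digroups~\cite{BB} and for loops~\cite{HVdL}, and Hartl and Van der Linden~\cite{HVdL} measured the failure by a ternary commutator. Groups might therefore seem to be a model for only some of the semi-abelian varieties. Condition~(G) shows that they account for all of them. If $A=e(G)$ generates $G$, then the Higgins and the Smith commutator of normal subalgebras $K$ and $L$ of $A$ are
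\[
A\cap[\gen{K},\gen{L}]\qquad\text{and}\qquad A\cap[K^{G},L^{G}],
\]
where the brackets are ordinary commutator subgroups. The first is the one which detects commutation in Huq's sense. So (SH) can only fail because a normal subalgebra may generate a subgroup $\gen{K}$ which is smaller than its normal closure $K^{G}$.

Enveloping structures of this kind are known in particular cases. Lie triple systems are the odd parts of $\mathbb{Z}/2$-graded Lie algebras~\cite{Jacobson}, and Moufang loops come from groups with triality~\cite{Doro,Hall}; both constructions depend on special identities. For a general Mal'tsev algebra, the closest result is that its underlying set is naturally a retract of a group. This comes from work of Sipacheva on compact spaces~\cite{Sipacheva}; see also~\cite{JP}, and the \emph{Catalan terms} of~\cite{BGJLW}. That retraction is only a map of sets. Adjoining it to the group, together with the operations of the algebra, gives an $\Omega$-group in the sense of Higgins~\cite{Higgins}, and $\Omega$-groups need not satisfy~(SH). What is new here is that all of these maps can be written as words in \emph{endomorphisms}, without creating any further operations on the algebra. The idea of realising a prescribed map by conjugation in a larger group is that of Higman, Neumann and Neumann~\cite{HNN}. A different external description of the Smith commutator, by linearisation, is due to Kearnes and Szendrei~\cite{KS}. Embedding theorems such as~\cite{Jacqmin} go in the opposite direction to ours; with groups with operators as its target, a full exact embedding would force~(SH) (Remark~\ref{Remark-Sharp}).

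We proceed in three steps. Section~\ref{Section-Corners} describes corners and gives a criterion for recognising them. In Section~\ref{Section-Envelope} we construct the groups and obtain the main result, Theorem~\ref{Main-Theorem}. Section~\ref{Section-Commutators} applies it to commutators (Theorems~\ref{Theorem-Smith} and~\ref{Theorem-Two-Commutators}) and to internal crossed modules (Theorem~\ref{Theorem-Groupoids}).

\section{Corners}\label{Section-Corners}
We show that a corner is an exact quotient of the ambient variety, and that such a quotient of a variety of groups with operators is always Mal'tsev. We then reduce Condition~(G) to the construction of a single functor.

\subsection{The context}
Varieties are finitary and one-sorted, with any set of basic operations. A variety is \defn{pointed} when it has a constant $0$ with $f(0,\dots,0)=0$ for every basic operation $f$. It is \defn{Mal'tsev} when it has a term $p$ with $p(x,y,y)=x$ and $p(y,y,z)=z$; equivalently, every subalgebra of a square $A\times A$ which contains the diagonal is a congruence. The \defn{normalisation} of a congruence is its $0$-class. A semi-abelian variety is pointed and Mal'tsev, and in it every congruence is generated by its normalisation~\cite{BB}. A functor between varieties is \defn{exact} when it preserves finite limits and surjections. It then also preserves images.

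\subsection{Groups with operators}
Given a set $\Omega$, a \defn{group with operators} is a group equipped with an endomorphism for each element of $\Omega$. The terms of this signature will be called \defn{words}. Every word takes the value $1$ when all of its variables do. A subgroup is \defn{admissible} when it is stable under the operators, and $\gen{X}$ denotes the admissible subgroup generated by a subset $X$. Any variety of groups with operators is semi-abelian and algebraically coherent, and so satisfies~(SH)~\cite{CGVdL}.

\subsection{Corners}\label{Corners}
Let $\W$ be a variety of groups with operators and $e$ a unary word such that $e(e(x))=e(x)$ in $\W$. For $G$ in $\W$, the image $e(G)$ is also the set of fixed points of $e$. A pointed variety $\V$ is the \defn{corner} of $\W$ at $e$ when each basic operation $f$ of $\V$ is given a word $\hat f$ of the same arity, in such a way that:
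\begin{enumerate}
\item[(C1)] for every $G$ in $\W$, the set $e(G)$ with the operations $e\hat f$ is an algebra $\U G$ in $\V$;
\item[(C2)] for every word $w(x_{1},\dots,x_{n})$ there is a term $s(x_{1},\dots,x_{n})$ of $\V$ such that $ew(a_{1},\dots,a_{n})=s(a_{1},\dots,a_{n})$ for all $G$ in $\W$ and all $a_{i}\in\U G$;
\item[(C3)] every algebra in $\V$ is isomorphic to some $\U G$.
\end{enumerate}
This is the restriction of a variety to an idempotent term, as in McKenzie's work on categorical equivalence~\cite{McKenzie}, except that $e$ is not required to be invertible. The element $0$ of $\U G$ is the unit $1$ of $G$. We call $G$ an \defn{envelope} of $A$ when $A=\U G$ and $G=\gen{A}$.

\begin{lemma}\label{Lemma-Generation}
If $\V$ is a corner of $\W$ and $X\subseteq\U G$, then $\gen{X}\cap\U G$ is the subalgebra of $\U G$ generated by $X$.
\end{lemma}
\begin{proof}
The set $\gen{X}\cap\U G=\U\gen{X}$ is a subalgebra containing $X$. Each of its elements is fixed by $e$ and has the form $w(x_{1},\dots,x_{n})$ with $x_{i}\in X$. By~(C2) it is the value of a term of $\V$ at the $x_{i}$.
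\end{proof}

\begin{proposition}\label{Proposition-Adjunction}
If $\V$ is a corner of $\W$, then $\U\colon\W\to\V$ is exact and has a fully faithful left adjoint $\E$. For every $A$ in $\V$, the group $\E A$ is an envelope of $A$.
\end{proposition}
\begin{proof}
The functor $\U$ preserves limits because $\U G$ is the set of fixed points of $e$, and surjections because it is the image of $e$. Let $\E A$ be presented in $\W$ by generators $\bar a$ for $a\in A$ and relations
\[
e(\bar a)=\bar a,\qquad e\hat f(\bar a_{1},\dots,\bar a_{n})=\overline{f(a_{1},\dots,a_{n})}.
\]
Morphisms $\E A\to G$ then correspond to morphisms $A\to\U G$. The image of the unit $A\to\U\E A$ is a subalgebra which generates $\E A$, so the unit is surjective by Lemma~\ref{Lemma-Generation}. By~(C3) some isomorphism $A\to\U G$ factors through the unit, which is therefore injective.
\end{proof}

In particular $\V$ is equivalent to a full coreflective subcategory of $\W$, and also to the category of fractions of $\W$ for the morphisms which $\U$ inverts. This is the sense in which $\V$ is an \defn{exact quotient} of $\W$.

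\begin{proposition}\label{Proposition-Maltsev}
Let $\V$ be a variety and $\W$ a variety of groups with operators. If an exact functor $\U\colon\W\to\V$ has a fully faithful left adjoint $\E$, then $\V$ is Mal'tsev.
\end{proposition}
\begin{proof}
Let $R$ be a reflexive relation on $A$ in $\V$. The image $R'$ of $\E R\to\E A\times\E A$ is a reflexive relation in $\W$, hence a congruence. Since $\U$ preserves images and the unit is invertible, $\U R'$ is $R$. Since $\U$ preserves finite limits, $R$ is a congruence.
\end{proof}

The next lemma will do the bookkeeping for us. Its point is that naturality alone gives~(C2).

\begin{lemma}\label{Lemma-Criterion}
Let $\V$ be a pointed variety and $G$ a functor from $\V$ to groups with operators. Suppose given natural maps of sets
\[
\eta\colon A\to G(A)\qquad\text{and}\qquad\rho\colon G(A)\to A
\]
with $\rho\eta=1_{A}$ and $\eta(0)=1$. Suppose that, whenever $f$ is a basic operation or the unary identity operation $\id$, there is a word $\hat f$ such that
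\begin{equation}\label{Equation-Words}
\hat f(g_{1},\dots,g_{n})=\eta f(\rho g_{1},\dots,\rho g_{n})
\end{equation}
for all $A$ and all $g_{i}\in G(A)$. Then $\V$ is the corner at $e=\widehat{\id}$ of the variety $\W$ defined by the identities which hold in every $G(A)$.
\end{lemma}
\begin{proof}
On $G(A)$ we have $e=\eta\rho$. Hence $ee=e$ and $e\hat f=\hat f$ are identities of $\W$, and $\eta$ is an isomorphism from $A$ to $e(G(A))$. This gives~(C3).

For a term $s$ of $\V$, let $\hat s$ be the word obtained by replacing each $f$ by $\hat f$. By induction on $s$,
\begin{equation}\label{Equation-Terms}
\hat s(eg_{1},\dots,eg_{n})=\eta s(\rho g_{1},\dots,\rho g_{n})
\end{equation}
in every $G(A)$. So each identity $s=s'$ of $\V$ gives an identity $\hat s(ex_{1},\dots,ex_{n})=\hat s'(ex_{1},\dots,ex_{n})$ of $\W$. This is~(C1).

Given an $n$-ary word $w$, let $F$ be the free algebra of $\V$ on $x_{1}$, \dots, $x_{n}$, and let the term $s$ represent the element $\rho w(\eta x_{1},\dots,\eta x_{n})$ of $F$. Naturality with respect to the morphism $F\to A$ which sends $x_{i}$ to $a_{i}$ shows that
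\[
\rho w(\eta a_{1},\dots,\eta a_{n})=s(a_{1},\dots,a_{n}).
\]
Taking $a_{i}=\rho g_{i}$ and using~\eqref{Equation-Terms}, we see that $ew(ex_{1},\dots,ex_{n})=\hat s(ex_{1},\dots,ex_{n})$ holds in every $G(A)$, hence in $\W$. This is~(C2).
\end{proof}

\section{The enveloping group}\label{Section-Envelope}
In this section $\V$ is a pointed Mal'tsev variety with Mal'tsev term $p$, and we build a functor as in Lemma~\ref{Lemma-Criterion}. We first make each algebra a retract of a group. We then show how to enlarge a group so that given maps on it become words. Those words only work on the old elements, so the enlargement is repeated infinitely often.

\subsection{A retraction}
The following two lemmas are known~\cite{Sipacheva,JP,BGJLW}; we include a proof of the form we need. They are the only place in the construction where $p$ is used.

\begin{lemma}\label{Lemma-Cancellation}
There are terms $\mu_{m}(x_{1},\dots,x_{m})$ for odd $m$, with $\mu_{1}(x)=x$, such that for $m\geq3$ and $1\leq j<m$,
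\[
x_{j}=x_{j+1}\quad\text{implies}\quad\mu_{m}(x_{1},\dots,x_{m})=\mu_{m-2}(x_{1},\dots,x_{j-1},x_{j+2},\dots,x_{m}).
\]
\end{lemma}
\begin{proof}
Suppose that the terms of odd arity less than $m$ have been constructed. For an $m$-tuple $x$, let $\delta_{i}x$ be obtained by deleting $x_{i}$ and $x_{i+1}$, and $r_{i}x$ by replacing $x_{i+1}$ with $x_{i}$. Note that $\delta_{i}r_{i}=\delta_{i}$. Put $\nu_{0}(x)=x_{1}$ and, for $1\leq i<m$,
\[
\nu_{i}(x)=p\bigl(\nu_{i-1}(x),\,\nu_{i-1}(r_{i}x),\,\mu_{m-2}(\delta_{i}x)\bigr).
\]
We show by induction on $i$ that $\nu_{i}(x)=\mu_{m-2}(\delta_{j}x)$ whenever $j\leq i$ and $x_{j}=x_{j+1}$. Then $\mu_{m}=\nu_{m-1}$ is as required.

If $j=i$ then $r_{i}x=x$, so the first two arguments of $p$ agree and the claim follows. If $j<i$, then the entries $j$ and $j+1$ of $r_{i}x$ are still equal, so that
\[
\nu_{i-1}(r_{i}x)=\mu_{m-2}(\delta_{j}r_{i}x)=\mu_{m-2}(\delta_{i}r_{i}x)=\mu_{m-2}(\delta_{i}x).
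\]
The middle equality holds for $j=i-1$ because the two tuples coincide, and for $j<i-1$ because both sides equal $\mu_{m-4}$ of the tuple with both pairs deleted. Thus the last two arguments of $p$ agree, and $\nu_{i}(x)=\nu_{i-1}(x)=\mu_{m-2}(\delta_{j}x)$.
\end{proof}

\begin{lemma}\label{Lemma-Retraction}
There are a functor $P$ from $\V$ to groups and natural maps of sets $\eta\colon A\to P(A)$ and $\psi\colon P(A)\to A$ such that $\psi\eta=1_{A}$ and $\eta(0)=1$.
\end{lemma}
\begin{proof}
Consider the group with generators $c_{a}$ for $a\in A$ and relations $c_{a}^{2}=1$. Its elements are the strings of generators, modulo insertion and deletion of two equal adjacent letters. Let $P(A)$ be the subgroup of strings of even length, and put
\[
\eta(a)=c_{a}c_{0},\qquad\psi(c_{a_{1}}\cdots c_{a_{2k}})=\mu_{2k+1}(a_{1},\dots,a_{2k},0).
\]
By Lemma~\ref{Lemma-Cancellation}, the map $\psi$ is well defined and $\psi\eta(a)=\mu_{3}(a,0,0)=a$. Both maps are natural, since morphisms preserve $0$ and the terms $\mu_{m}$.
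\end{proof}

\subsection{Turning maps into words}\label{Construction}
Let $\Sigma$ consist of the basic operations of positive arity together with $\id$. For $A$ in $\V$, a \defn{group over} $A$ is a group $X$ with a map of sets $\rho\colon X\to A$ such that $\rho(1)=0$. A \defn{morphism over} $a\colon A\to A'$ is a group homomorphism $b\colon X\to X'$ with $\rho b=a\rho$. From a group $X$ over $A$ we construct another one, $\Phi(X)$.

Let $H$ be the group of those sequences $h=(x_{1},x_{2},\dots)$ in $X$ which have almost all entries equal to $1$, and let $\lambda_{i}\colon X\to H$ be the inclusion of the $i$-th factor. For $f\in\Sigma$ of arity $n$, define a map of sets
\[
\varphi_{f}\colon H\to P(A),\qquad\varphi_{f}(h)=\eta f(\rho x_{1},\dots,\rho x_{n}).
\]
Then $\varphi_{f}(1)=1$, because $\V$ is pointed. Let $Q$ be the free product of $P(A)$ with the free group on symbols $t_{h}$ for $h\in H$. Let $\Gamma$ be the free product of $H$ with the free group on symbols $s_{f}$ for $f\in\Sigma$. We let $\Gamma$ act on $Q$, fixing $P(A)$ pointwise, by
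\[
h'\cdot t_{h}=t_{h'h}\qquad\text{and}\qquad s_{f}\cdot t_{h}=t_{h}\,\varphi_{f}(h).
\]
The first rule is an action of $H$ by automorphisms. The second defines an automorphism, whose inverse sends $t_{h}$ to $t_{h}\varphi_{f}(h)^{-1}$. Now put
\[
\Phi(X)=Q\rtimes\Gamma,\qquad\rho(q\gamma)=\psi\pi(q)\quad\text{for $q\in Q$ and $\gamma\in\Gamma$,}
\]
where $\pi\colon Q\to P(A)$ is the retraction which kills every $t_{h}$. This is a group over $A$. It comes with a map $\eta\colon A\to P(A)\subseteq\Phi(X)$ satisfying $\rho\eta=1_{A}$, with homomorphisms $\lambda_{i}\colon X\to H\subseteq\Phi(X)$, and with distinguished elements $t=t_{1}$ and $s_{f}$.

\begin{lemma}\label{Lemma-One-Step}
Let $f\in\Sigma$ have arity $n$, and let $x_{1}$, \dots, $x_{n}\in X$. In $\Phi(X)$, put $h=\lambda_{1}(x_{1})\cdots\lambda_{n}(x_{n})$ and $u=t^{-1}hth^{-1}$. Then
\[
u^{-1}s_{f}us_{f}^{-1}=\eta f(\rho x_{1},\dots,\rho x_{n}).
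\]
\end{lemma}
\begin{proof}
Conjugation by $\Gamma$ is the given action on $Q$, so $u=t_{1}^{-1}t_{h}$ and
\[
s_{f}us_{f}^{-1}=(t_{1}\varphi_{f}(1))^{-1}t_{h}\varphi_{f}(h)=u\,\varphi_{f}(h).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lemma-Functorial}
A morphism $b\colon X\to X'$ over $a\colon A\to A'$ induces, functorially, a morphism $\Phi(b)\colon\Phi(X)\to\Phi(X')$ over $a$. It preserves $t$ and each $s_{f}$, and satisfies $\Phi(b)\eta=\eta a$ and $\Phi(b)\lambda_{i}=\lambda_{i}b$.
\end{lemma}
\begin{proof}
Apply $b$ entrywise to obtain $b\colon H\to H'$. Define $Q\to Q'$ by $P(a)$ and $t_{h}\mapsto t_{bh}$, and define $\Gamma\to\Gamma'$ by $b$ and $s_{f}\mapsto s_{f}$. Since $\rho b=a\rho$ and $a$ preserves $f$, we have $\varphi_{f}b=P(a)\varphi_{f}$. So these two homomorphisms are compatible with the actions, and together they give $\Phi(b)$. It is a morphism over $a$ because $\pi$ and $\psi$ are natural. The other assertions hold by construction.
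\end{proof}

\begin{proposition}\label{Proposition-Construction}
Every pointed Mal'tsev variety admits a functor $G$ which satisfies the hypotheses of Lemma~\ref{Lemma-Criterion}.
\end{proposition}
\begin{proof}
Given $A$, let $X_{0}$ be the trivial group over $A$ and put $X_{k+1}=\Phi(X_{k})$. The unique homomorphism $j_{0}\colon X_{0}\to X_{1}$ is a morphism over $1_{A}$, and so is each $j_{k+1}=\Phi(j_{k})$. Let $G(A)$ be the colimit of the chain of groups
\[
X_{0}\xrightarrow{\ j_{0}\ }X_{1}\xrightarrow{\ j_{1}\ }X_{2}\xrightarrow{\ j_{2}\ }\cdots.
\]
By Lemma~\ref{Lemma-Functorial}, the maps $\rho\colon X_{k}\to A$, the maps $\eta\colon A\to X_{k+1}$, the elements $t$, $s_{f}\in X_{k+1}$ and the homomorphisms $\lambda_{i}\colon X_{k}\to X_{k+1}$ are all compatible with the chain. So they induce maps $\rho\colon G(A)\to A$ and $\eta\colon A\to G(A)$ with $\rho\eta=1_{A}$ and $\eta(0)=1$, elements $t$, $s_{f}\in G(A)$, and \emph{endomorphisms} $\lambda_{i}$ of $G(A)$. As operators we take the $\lambda_{i}$ and the inner automorphisms
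\[
\tau(g)=t^{-1}gt,\qquad\sigma_{f}(g)=s_{f}gs_{f}^{-1}.
\]
By the same lemma, a morphism $A\to A'$ induces a morphism of chains which preserves all of this structure. Hence $G$ is a functor to groups with operators, and $\eta$ and $\rho$ are natural.

For $f\in\Sigma$ of arity $n$, consider the word
\[
\hat f(x_{1},\dots,x_{n})=h\cdot\tau(h)^{-1}\cdot\sigma_{f}\tau(h)\cdot\sigma_{f}(h)^{-1},\qquad h=\lambda_{1}(x_{1})\cdots\lambda_{n}(x_{n}).
\]
It equals $u^{-1}\sigma_{f}(u)$ for $u=\tau(h)h^{-1}$. Any $g_{1}$, \dots, $g_{n}\in G(A)$ come from a single $X_{k}$, so Lemma~\ref{Lemma-One-Step}, applied in $X_{k+1}$, gives Equation~\eqref{Equation-Words}. For a nullary operation we take the word $1$.
\end{proof}

\begin{theorem}\label{Main-Theorem}
The following are equivalent conditions on a pointed variety $\V$:
\begin{enumerate}
\item[(M)] $\V$ is a Mal'tsev variety;
\item[(G)] $\V$ is a corner of a variety of groups with operators;
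\item[(Q)] there are a variety $\W$ of groups with operators and an exact functor $\W\to\V$ with a fully faithful left adjoint.
\end{enumerate}
When $\V$ has at most countably many basic operations, three operators suffice.
\end{theorem}
\begin{proof}
Proposition~\ref{Proposition-Construction} and Lemma~\ref{Lemma-Criterion} show that (M) implies~(G). Proposition~\ref{Proposition-Adjunction} shows that (G) implies~(Q), and Proposition~\ref{Proposition-Maltsev} that (Q) implies~(M).

In the countable case, list the operators of $G(A)$ as $\omega_{0}$, $\omega_{1}$, \dots. Let $G'(A)$ be the group of sequences $g=(g_{0},g_{1},\dots)$ in $G(A)$ with almost all entries equal to $1$, equipped with the three operators
\[
Sg=(1,g_{0},g_{1},\dots),\qquad Tg=(g_{1},g_{2},\dots),\qquad Dg=(\omega_{0}g_{0},\omega_{1}g_{1},\dots).
\]
Put $\eta'(a)=(\eta a,1,1,\dots)$ and $\rho'(g)=\rho(g_{0})$. The word $g\cdot(STg)^{-1}$ projects onto the first factor, and on that factor $T^{i}DS^{i}$ acts as $\omega_{i}$. In $\hat f$, replace each $\omega_{i}$ by $T^{i}DS^{i}$ and each variable $x$ by $x\cdot(STx)^{-1}$. The resulting words satisfy~\eqref{Equation-Words} for $G'$, $\eta'$ and $\rho'$, so Lemma~\ref{Lemma-Criterion} applies again.
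\end{proof}

\section{Commutators and star-multiplication}\label{Section-Commutators}
We now compute commutators in a corner by means of commutator subgroups, and deduce that every internal groupoid in a pointed Mal'tsev variety comes from a star-multiplicative graph of groups with operators.

\subsection{The context}
Throughout, $\V$ is a pointed Mal'tsev variety, presented by Theorem~\ref{Main-Theorem} as a corner of $\W$, and $G$ is any envelope of an algebra $A$. The \defn{trace} of an admissible normal subgroup $N$ of $G$ is the congruence
\[
\tr(N)=\{(a,b)\in A\times A\mid ab^{-1}\in N\}.
\]
Its normalisation is $A\cap N$. Since $\U$ is exact, $G/N$ is an envelope of $A/\tr(N)$. Conversely, for a congruence $\alpha$ on $A$, we write $N_{\alpha}$ for the smallest admissible normal subgroup of $G$ which contains $ab^{-1}$ for all $(a,b)\in\alpha$.

\begin{lemma}\label{Lemma-Trace}
The admissible subgroup $\gen{\alpha}$ of $G\times G$ consists of the pairs $(g,g')$ with $gg'^{-1}\in N_{\alpha}$. Moreover $\U\gen{\alpha}=\tr(N_{\alpha})=\alpha$.
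\end{lemma}
\begin{proof}
Since $A$ generates $G$, the subgroup $\gen{\alpha}$ contains the diagonal. So it is a congruence on $G$, necessarily the smallest one which contains $\alpha$. This proves the first assertion. The second is Lemma~\ref{Lemma-Generation} applied to $G\times G$.
\end{proof}

\subsection{The Smith commutator}
Two congruences $\alpha$ and $\beta$ on $A$ \defn{commute} when they have a \defn{connector}: a morphism
\[
\kappa\colon\{(x,y,z)\mid(x,y)\in\alpha,\ (y,z)\in\beta\}\to A
\]
with $\kappa(x,y,y)=x$ and $\kappa(y,y,z)=z$. Their \defn{Smith commutator} $[\alpha,\beta]$ is the smallest congruence $\theta$ such that the images of $\alpha$ and $\beta$ in $A/\theta$ commute~\cite{Smith,Pedicchio}. In a group with operators, if two admissible normal subgroups centralise each other, then $xy^{-1}z$ is a connector for their congruences.

\begin{theorem}\label{Theorem-Smith}
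For all congruences $\alpha$ and $\beta$ on $A$,
\[
[\alpha,\beta]=\tr\bigl([N_{\alpha},N_{\beta}]\bigr).
\]
\end{theorem}
\begin{proof}
Write $N=[N_{\alpha},N_{\beta}]$; this is an admissible normal subgroup. The images of $N_{\alpha}$ and $N_{\beta}$ in $G/N$ centralise each other, so the images of $\gen{\alpha}$ and $\gen{\beta}$ have a connector. Apply the exact functor $\U$. By Lemma~\ref{Lemma-Trace} we obtain a connector for the images of $\alpha$ and $\beta$ in $A/\tr(N)$. Hence $[\alpha,\beta]\subseteq\tr(N)$.

For the converse, let $q\colon A\to A/[\alpha,\beta]$ be the quotient, and $\kappa$ the connector for the images of $\alpha$ and $\beta$. The set
\[
B=\{(x,y,z,w)\in A^{4}\mid(x,y)\in\alpha,\ (y,z)\in\beta,\ qw=\kappa(qx,qy,qz)\}
\]
is a subalgebra of $A^{4}$ which contains
\[
Y=\{(a,b,b,a)\mid(a,b)\in\alpha\}\cup\{(a,a,b,b)\mid(a,b)\in\beta\}.
\]
Lemma~\ref{Lemma-Generation}, applied to $G^{4}$, gives $\gen{Y}\cap A^{4}\subseteq B$. By Lemma~\ref{Lemma-Trace}, the group $\gen{Y}$ contains $(n,1,1,n)$ for all $n\in N_{\alpha}$ and $(1,1,m,m)$ for all $m\in N_{\beta}$. Taking commutators, we find that it contains $(1,1,1,c)$ for all $c\in N$. If now $(a,b)\in\tr(N)$, then
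\[
(b,b,b,a)=(1,1,1,ab^{-1})\,(b,b,b,b)
\]
lies in $\gen{Y}\cap A^{4}$, hence in $B$. Therefore $qa=\kappa(qb,qb,qb)=qb$.
\end{proof}

\begin{corollary}\label{Corollary-Reduced}
Every $A$ in $\V$ has an envelope in which, for all congruences $\alpha$ and $\beta$ on $A$, the subgroups $N_{\alpha}$ and $N_{\beta}$ centralise each other if and only if $\alpha$ and $\beta$ commute.
\end{corollary}
\begin{proof}
Start from any envelope $G$. Call an admissible normal subgroup \emph{negligible} when its trace is the equality relation. Suppose that $N$ and $N'$ are negligible and $(a,b)\in\tr(NN')$. Choose $g\in G$ with $a\equiv g$ modulo $N$ and $g\equiv b$ modulo $N'$. Applying $e$ gives $(a,eg)\in\tr(N)$ and $(eg,b)\in\tr(N')$, so $a=b$. Thus $NN'$ is negligible, and the union $J$ of all negligible subgroups is a negligible subgroup. The quotient $G/J$ is an envelope of $A$ whose only negligible subgroup is trivial. Now apply Theorem~\ref{Theorem-Smith} to $G/J$.
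\end{proof}

\subsection{The Higgins commutator}
A term whose variables are divided into $n$ blocks is a \defn{commutator term} for a pointed variety when it becomes identically $0$ as soon as all variables of one block are set to $0$. The \defn{Higgins commutator} $[K_{1},\dots,K_{n}]$ of subalgebras $K_{i}$ consists of the values of commutator terms, with the variables of the $i$-th block taken in $K_{i}$. In a semi-abelian variety this is the commutator defined by co-smash products, and two subalgebras $K$ and $L$ commute in the sense of Huq precisely when $[K,L]=0$; see~\cite{Higgins,MM,HVdL}.

For subgroups of a group, the binary Higgins commutator is the usual commutator subgroup, and the $n$-ary commutator $[G,\dots,G]$ is the term $\gamma_{n}(G)$ of the lower central series. Indeed, a left-normed commutator of $n$ variables is a commutator term. Conversely, every non-constant monomial in the Magnus expansion of a commutator term involves all $n$ blocks, so the term lies in $\gamma_{n}$ of the free group~\cite[Chapter~5]{MKS}.

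\begin{proposition}\label{Proposition-Higgins}
For subalgebras $K_{1}$, \dots, $K_{n}$ of $A$,
\[
[K_{1},\dots,K_{n}]=A\cap[\gen{K_{1}},\dots,\gen{K_{n}}],
\]
where the commutator on the right is computed in the variety of all groups.
\end{proposition}
\begin{proof}
We first check that, for admissible subgroups, it does not matter whether the commutator is computed in groups or in $\W$. A commutator term for groups is one for $\W$. Conversely, let $w_{0}$ be a commutator term for $\W$. For $1\leq i\leq n$ put $w_{i}=w_{i-1}v_{i}^{-1}$, where $v_{i}$ is $w_{i-1}$ with the $i$-th block set to $1$. By induction, $v_{i}=1$ and $w_{i}=w_{0}$ in $\W$. Since the operators are endomorphisms, $w_{i}$ is a group word in expressions $\omega_{1}\cdots\omega_{r}(x)$, which we regard as new variables in the block of $x$. Again by induction, this group word reduces to $1$ when any of the first $i$ blocks is set to $1$. So $w_{n}$ is a commutator term for groups, and its new variables take their values in the same admissible subgroups.

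Now let $s$ be a commutator term for $\V$. By~(C1), replacing each $f$ in $s$ by $e\hat f$ and each variable $x$ by $e(x)$ gives a commutator term for $\W$, which has the same values on $A$. This proves one inclusion.

For the other, let $a\in A$ belong to the commutator on the right. Writing elements of $\gen{K_{i}}$ as words in elements of $K_{i}$, we see that $a$ is the value of a commutator term $w$ for $\W$ at elements of the $K_{i}$. Since $a=ea$, it is also the value there of the term $s$ which (C2) associates with $w$. This term vanishes in every algebra of the form $\U G'$ when one block is set to $0$. By~(C3) it is a commutator term for $\V$.
\end{proof}

For a subalgebra $K$ of $A$, write $K^{G}$ for the normal closure of $\gen{K}$ in $G$. It is an admissible subgroup.

\begin{theorem}\label{Theorem-Two-Commutators}
Suppose that $\V$ is semi-abelian, and let $K$ and $L$ be the normalisations of congruences $\alpha$ and $\beta$ on $A$. Then:
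\begin{enumerate}
\item $K$ and $L$ commute in the sense of Huq if and only if $A\cap[\gen{K},\gen{L}]=1$;
\item the normalisation of the Smith commutator $[\alpha,\beta]$ is $A\cap[K^{G},L^{G}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{Proposition-Higgins} for $n=2$. For the second, note that $K^{G}\subseteq N_{\alpha}$. The normalisation of $\tr(K^{G})$ contains $K$, which generates $\alpha$. Hence $\alpha\subseteq\tr(K^{G})$, so that $N_{\alpha}=K^{G}$. Likewise $N_{\beta}=L^{G}$, and Theorem~\ref{Theorem-Smith} applies.
\end{proof}

An algebra is \defn{nilpotent of class at most $c$} when its Higgins commutator $[A,\dots,A]$ with $c+1$ entries is zero. The representation respects this class. For another description of the case $c=2$, by square rings, see~\cite{GHVdL}.

\begin{corollary}\label{Corollary-Nilpotent}
An algebra in a semi-abelian variety $\V$ is nilpotent of class at most $c$ if and only if it has an envelope which is a nilpotent group of class at most $c$. All algebras in $\V$ have this property if and only if $\V$ is a corner of a variety of groups with operators whose underlying groups are nilpotent of class at most $c$.
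\end{corollary}
\begin{proof}
By Proposition~\ref{Proposition-Higgins} we have $[A,\dots,A]=A\cap\gamma_{c+1}(G)$ for every envelope $G$ of $A$. This gives both ``if'' parts. When the intersection is trivial, the congruence $\tr(\gamma_{c+1}(G))$ has zero normalisation, so it is the equality relation and $G/\gamma_{c+1}(G)$ is again an envelope of $A$. If this happens for all $A$, then the groups of class at most $c$ in $\W$ form a subvariety which satisfies~(C3); it inherits (C1) and~(C2).
\end{proof}

\subsection{Star-multiplicative graphs}
Let $C$ be a reflexive graph with domain and codomain morphisms $d$, $c\colon C_{1}\to C_{0}$. In a Mal'tsev variety, the internal groupoids form a full subcategory $\Grpd(\V)$ of the category of reflexive graphs, consisting of those $C$ for which the kernel pairs of $d$ and $c$ commute~\cite{CPP,Pedicchio}. In a semi-abelian variety, $C$ is star-multiplicative if and only if the kernels of $d$ and $c$ commute in the sense of Huq~\cite[Section~2]{MFVdL}, and $\Grpd(\V)$ is equivalent to the category of internal crossed modules~\cite{Janelidze}.

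In $\W$, being a groupoid and being star-multiplicative both mean that $[\Ker d,\Ker c]=1$. So an object of $\Grpd(\W)$ amounts to a crossed module of groups $X\to B$ in Whitehead's sense, equipped with one endomorphism for each operator, such that $X\rtimes B$ lies in $\W$.

\begin{theorem}\label{Theorem-Groupoids}
For a reflexive graph $C$ in $\V$, the following are equivalent:
\begin{enumerate}
\item $C$ is an internal groupoid;
\item $C\cong\U D$ for a star-multiplicative graph $D$ in $\W$.
\end{enumerate}
Moreover, $\U\colon\Grpd(\W)\to\Grpd(\V)$ has a fully faithful left adjoint. Thus the internal crossed modules of any semi-abelian variety form, up to equivalence, a full coreflective subcategory of a category of Whitehead crossed modules with operators.
\end{theorem}
\begin{proof}
A star-multiplicative graph in $\W$ is a groupoid, and $\U$ preserves groupoids because it preserves finite limits. So (2) implies~(1).

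Given any reflexive graph $C$, consider the reflexive graph $\E C$ and the envelope $G=\E C_{1}$ of $C_{1}$. Let $\alpha$ and $\beta$ be the kernel pairs of $d$ and $c$. A morphism $G\to G'$ kills $N_{\alpha}$ if and only if its adjoint $C_{1}\to\U G'$ factors through $d$, that is, if and only if it factors through $\E d$. Hence $\Ker\E d=N_{\alpha}$, and likewise $\Ker\E c=N_{\beta}$. The subgroup $[N_{\alpha},N_{\beta}]$ lies in both kernels, so we obtain a reflexive graph
\[
D\colon\quad G/[N_{\alpha},N_{\beta}]\rightrightarrows\E C_{0}
\]
whose kernels commute. Every morphism from $\E C$ to a groupoid in $\W$ sends kernels into kernels, and so factors uniquely through $D$. Thus $C\mapsto D$ is left adjoint to $\U$, viewed as a functor from $\Grpd(\W)$ to reflexive graphs in $\V$. By Theorem~\ref{Theorem-Smith}, the unit $C\to\U D$ is the quotient of $C$ by the congruence $[\alpha,\beta]$ on $C_{1}$. When $C$ is a groupoid, it is therefore an isomorphism. This proves that (1) implies~(2), and that the left adjoint is fully faithful on groupoids.
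\end{proof}

\begin{remark}\label{Remark-Sharp}
The quotient in Theorem~\ref{Main-Theorem} cannot be replaced by an embedding. Suppose that a semi-abelian variety $\V$ has a fully faithful functor to a variety of groups with operators which preserves finite limits. If the normalisations of two congruences in $\V$ commute, then so do their images. The images of the congruences then have a connector, and by full faithfulness it comes from a connector in $\V$. So $\V$ satisfies~(SH). In particular, when (SH) fails, as it does for loops, $\U$ has no right adjoint: such an adjoint would preserve limits, and would be fully faithful because $\E$ is.
\end{remark}

Our results concern varieties rather than arbitrary semi-abelian categories, and the groups $G(A)$ of Section~\ref{Section-Envelope} are infinite even when $A$ is finite. We do not know whether a variety generated by a finite pointed Mal'tsev algebra is always a corner of a variety generated by a finite group with operators. Nor do we know whether $\W$ can be chosen finitely based when $\V$ is finitely based and has finitely many basic operations.

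\end{document}
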